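\documentclass[pre,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Equal-area rule for the energy barrier behind the apparent activation energy of glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The apparent activation energy of viscosity near the glass transition overestimates the energy barrier. The size of the overestimate depends on a pre-exponential factor that viscosity does not determine. In the present study, this factor is eliminated. When a glass is alternated between two temperatures with dwell times $t_1$ and $t_2$, its steady enthalpy forms a step as a function of $\ln(t_1/t_2)$. It is shown that the equal-area position of the step, divided by the difference in inverse temperature, is the heat-weighted mean barrier. The rule is derived for any number of nonlinearly coupled relaxation modes, each with its own structure-dependent barrier and prefactor. It is exact for rapid alternation, and at a finite period its error is bounded in terms of the observed oscillation of the enthalpy. If the modes share one material time, a sum rule gives the barrier exactly from a closed cycle of any shape and speed, and the prefactor follows. For an arbitrary energy landscape, rapid alternation of small amplitude yields the mean barrier of the elementary transitions, even when flow is cooperative.
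\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic question about the glass transition is how high the barriers are that the atoms must cross. The usual measure is the slope of the Arrhenius plot of the equilibrium viscosity $\eta_{\rm eq}$,
\begin{equation}
Q_a^*=\frac{d\ln\eta_{\rm eq}}{d\beta},\qquad \beta=\frac{1}{k_{\rm B}T}.
\label{eq:Q}
\end{equation}
Near the transition temperature $T_g$, this slope reaches several electron volts even in molecular liquids. It differs from the barrier $E_b$ because the structure changes along the plot, and the barrier changes with it \cite{Struik97,Dyre06}.

Shirai \cite{Shirai20} interpreted the difference as a magnification by the factor $T_g/\Delta T_g$, where $\Delta T_g$ is the width of the transition. He also evaluated $E_b=k_{\rm B}T\ln(\eta/\eta_0)$ with assumed values of the prefactor $\eta_0$. The two estimates are 0.37 and 2.2~eV for soda-lime-silicate glass, and 0.1 and 0.8~eV for $o$-terphenyl. He identified the unknown $\eta_0$ as the shortcoming of the theory.

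Other approaches use states in which temperature and structure are out of step. The isostructural viscosity is measured where relaxation is slow enough to be neglected \cite{Mazurin82}. Fits and peak-shift analyses \cite{Hodge94,Hutchinson88} give the nonlinearity parameter of the Tool--Narayanaswamy (TN) model \cite{Tool46,Narayanaswamy71,Moynihan76}, in which all relaxation modes follow one clock. Hecksher, Olsen, and Dyre \cite{Hecksher15} removed the need for a fitting function by an integral condition on two ideal temperature jumps. Their condition assumes one clock whose logarithmic rate is linear in the monitored quantity. Pica Ciamarra, Ji, and Wyart \cite{Ciamarra24} introduced a reheating protocol, which has since been reviewed and applied to other simulations \cite{Ciamarra26,Oyama26}. There, the relaxation time after a sudden change of temperature is fitted to an Arrhenius law, on the assumption that the barrier keeps its initial value while the relaxation is observed.

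In this paper, the barrier is obtained without a frozen structure, a common clock, or any assumed form of the prefactor. Instead of measuring how fast a glass relaxes, one lets heating and cooling compete and observes where they balance. The prefactor speeds up both alike and drops out. The barrier favors the hot interval, so the cold interval must be longer to compensate. The result is the two-temperature formula of Arrhenius, with the ratio of viscosities replaced by a ratio of dwell times.

It is known that steady states under nonuniform temperature depend on kinetics \cite{Landauer75}. Nonlinear responses to a modulated temperature have been calculated for chemical reactions \cite{Berthoumieux07}, for the TN model \cite{Simon00}, and for energy landscapes \cite{Tagawa07}. To our knowledge, the equal-area rule, its error bound, and its landscape form are new. The sum rule given below extends the integral condition of Ref.~\cite{Hecksher15}.

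Section~\ref{sec:background} states the kinetic equations and shows why viscosity and the transition width leave $E_b$ open. The equal-area rule is derived in Sec.~\ref{sec:rule}. Section~\ref{sec:analysis} treats glasses with one clock and general landscapes, and estimates the size of the effect. The meaning of the barrier so obtained is discussed in Sec.~\ref{sec:discussion}, and Sec.~\ref{sec:conclusion} gives the conclusion. The study is analytical; no measurement or simulation is reported.

\section{Theoretical backgrounds}
\label{sec:background}

\subsection{Glass state and structural relaxation}

As in Ref.~\cite{Shirai20}, the barrier is regarded as a function of the current structure. Let the structure be specified by the enthalpies $\bm h=(h_1,\dots,h_N)$ of $N$ relaxation modes. Their sum $H$ is the configurational enthalpy, which is the measured enthalpy less its instantaneous, vibrational part. The modes obey
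\begin{equation}
\frac{dh_\alpha}{dt}=-\Gamma_\alpha(\bm h,T)\,[h_\alpha-h_\alpha^{\rm eq}(T)],
\qquad
\Gamma_\alpha=\nu_\alpha(\bm h)\,e^{-\beta E_\alpha(\bm h)}.
\label{eq:model}
\end{equation}
The equilibrium values $h^{\rm eq}_\alpha$ increase with $T$. The prefactors $\nu_\alpha>0$ and the barriers $E_\alpha\ge0$ are arbitrary continuously differentiable functions of the whole structure. A barrier is thus the activation energy at fixed structure. The fictive temperature $T_f$ is defined by $H^{\rm eq}(T_f)=H$, and $\beta_f=1/k_{\rm B}T_f$.

Equation~(\ref{eq:model}) contains Tool's equation and the TN model with any discrete spectrum \cite{Kovacs79}. It also contains heterogeneous aging, in which each mode has its own clock \cite{Richert13}, and spectra of activation energies \cite{Gibbs83}. Secondary relaxations can be included as modes with lower barriers.

\subsection{Viscosity and width of the transition}

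Consider the simplest case, in which all the rates are inversely proportional to one viscosity,
\begin{equation}
\eta(T_f,T)=\eta_0(T_f)\,e^{\beta E_b(T_f)}.
\label{eq:eta}
\end{equation}
In equilibrium $T_f=T$, and Eq.~(\ref{eq:Q}) becomes
\begin{equation}
Q_a^*=E_b-T\frac{dE_b}{dT}+\frac{d\ln\eta_0}{d\beta}.
\label{eq:three}
\end{equation}
The magnification formula of Ref.~\cite{Shirai20} retains the second term, with the slope of $E_b$ taken as its total change divided by $\Delta T_g$.

Equilibrium data cannot separate the three terms. For any function $f(T_f)$, the replacement
\begin{equation}
E_b\to E_b+f,\qquad \eta_0\to\eta_0\,e^{-\beta_f f}
\label{eq:gauge}
\end{equation}
multiplies $\eta$ by $e^{(\beta-\beta_f)f}$, which is unity in equilibrium. Hence $\eta_{\rm eq}$ and the linear response of Eq.~(\ref{eq:model}) are unchanged. Requiring a constant $\eta_0$ does not remove the freedom, because $f\propto T_f$ preserves this property.

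Moynihan's relation, $Q_a^*\Delta(1/T_g)/k_{\rm B}={\rm const}$ \cite{Moynihan93}, does not by itself imply a magnification either. Let the prefactors be constant and let all the barriers equal a constant $Q$, so that $Q_a^*=E_b=Q$. Take $h^{\rm eq}_\alpha$ linear in $\beta$, and scan at constant $|\dot\beta|$. With $u=Q\beta$, and with $u_\alpha$ the value of $u$ at which $h_\alpha$ would be in equilibrium, Eq.~(\ref{eq:model}) reads
\begin{equation}
\frac{du_\alpha}{du}=-\frac{\nu_\alpha}{Q\dot\beta}\,e^{-u}\,(u_\alpha-u).
\end{equation}
A common shift of $u$ and $u_\alpha$ removes the factor $Q|\dot\beta|$. The transition therefore has a fixed width in $u$. This is a relation of Moynihan's form in a glass with no magnification at all.

\section{Equal-area rule}
\label{sec:rule}

\subsection{Alternation between two temperatures}

Let the sample be held alternately at $T_1$ for a time $t_1$ and at $T_2>T_1$ for a time $t_2$. We write
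\begin{equation}
\delta=\beta_1-\beta_2,\qquad t_1=t_0e^{y/2},\qquad t_2=t_0e^{-y/2},
\end{equation}
and vary $y=\ln(t_1/t_2)$ at fixed $t_0$. Let $\Delta h_\alpha=h^{\rm eq}_\alpha(T_2)-h^{\rm eq}_\alpha(T_1)$ and $\Delta H=\sum_\alpha\Delta h_\alpha$. The normalized variables and their weights are
\begin{equation}
\phi_\alpha=\frac{h_\alpha-h^{\rm eq}_\alpha(T_1)}{\Delta h_\alpha},\qquad
w_\alpha=\frac{\Delta h_\alpha}{\Delta H}.
\end{equation}
Then $\dot\phi_\alpha=-\Gamma_\alpha\phi_\alpha$ in the cold interval and $\dot\phi_\alpha=\Gamma_\alpha(1-\phi_\alpha)$ in the hot interval. One period maps the cube $0\le\phi_\alpha\le1$ continuously into itself, so a periodic state exists by Brouwer's theorem. If there are several, the results below hold for any choice that is measurable in $y$.

The observed quantity is $\sum_\alpha w_\alpha\phi_\alpha=[H-H^{\rm eq}(T_1)]/\Delta H$. Let $\Phi_+$ and $\Phi_-$ be its values at the ends of the hot and cold intervals. Their midpoint and the swing are
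\begin{equation}
\Phi(y)=\tfrac12(\Phi_++\Phi_-),\qquad s(y)=\Phi_+-\Phi_-.
\end{equation}
The midpoint passes from 1 at $y=-\infty$ to 0 at $y=+\infty$. A vertical line cuts equal areas from this step when it is placed at
\begin{equation}
A=\lim_{Y\to\infty}\int_{-Y}^{Y}\left[\Phi(y)-\tfrac12\right]dy.
\label{eq:A}
\end{equation}

To measure the nonlinearity, choose numbers $\Lambda_{\alpha\gamma}$ and $\Lambda$ such that, on the cube and at both temperatures,
\begin{equation}
\left|\frac{\partial\ln\Gamma_\alpha}{\partial\phi_\gamma}\right|\le\Lambda_{\alpha\gamma},\qquad
\sum_\gamma\Lambda_{\alpha\gamma}\le\Lambda,\qquad
\sum_\alpha w_\alpha\Lambda_{\alpha\gamma}\le\Lambda w_\gamma.
\label{eq:Lambda}
\end{equation}
If the rates depend on the structure only through $H$, one may take $\Lambda_{\alpha\gamma}=\Lambda w_\gamma$. If each depends only on its own mode, the matrix is diagonal. In both cases $\Lambda$ is the largest slope of $\ln\Gamma_\alpha$ against the normalized enthalpy, and it does not grow with $N$. For Eq.~(\ref{eq:eta}) and a narrow interval, $\Lambda\approx\delta(Q_a^*-E_b)$.

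The main results are the following.
\begin{enumerate}
\item {\em At any period, the area brackets the mean barrier.} Let $E_\alpha^-$ and $E_\alpha^+$ be the least and greatest values of $E_\alpha$ on the cube. Then
\begin{equation}
\sum_\alpha w_\alpha E_\alpha^- -\varepsilon\;\le\;\frac{A}{\delta}\;\le\;\sum_\alpha w_\alpha E_\alpha^+ +\varepsilon,
\qquad
\varepsilon=\frac{e^{\Lambda/2}-1}{\delta}\int_{-\infty}^{\infty}s\,dy.
\label{eq:bracket}
\end{equation}
In particular, if the rates do not depend on the structure, $A/\delta=\sum_\alpha w_\alpha E_\alpha$ exactly, whatever the period and the relaxation times.

\item {\em For rapid alternation, the area is the heat-weighted mean barrier.} Suppose that $\delta\sum_\gamma|\partial E_\alpha/\partial\phi_\gamma|<4$ on the cube for every $\alpha$. Then
\begin{equation}
\lim_{t_0\to0}\frac{A}{\delta}=\bar E_b\equiv\frac{1}{\Delta H}\sum_\alpha\int E_\alpha\,dh_\alpha .
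\label{eq:main}
\end{equation}
The integral is taken along the curve of steady states, from the equilibrium at $T_1$ to that at $T_2$. The prefactors affect neither this curve nor the result.
\end{enumerate}

The condition in the second statement is mild. It limits the variation of a barrier across the cube to $4/\delta$, which is several electron volts for the examples in Sec.~\ref{sec:size}. The apparent activation energy over the same interval is $\delta^{-1}\ln[\eta_{\rm eq}(T_1)/\eta_{\rm eq}(T_2)]$. With $A$ taken in the rapid limit, the magnification factor is therefore
\begin{equation}
\frac{Q_a^*}{\bar E_b}=\frac{\ln[\eta_{\rm eq}(T_1)/\eta_{\rm eq}(T_2)]}{A}.
\label{eq:magnification}
\end{equation}
Only observable quantities appear on the right.

\subsection{Derivation for a finite period}

Consider one mode in a periodic state. Let $a$ and $b$ be the time integrals of $\Gamma_\alpha$ over the cold and hot intervals, along the actual motion of all the modes. The end values satisfy $\phi^-_\alpha=e^{-a}\phi^+_\alpha$ and $1-\phi^+_\alpha=e^{-b}(1-\phi^-_\alpha)$. With $p=\tanh(a/2)$ and $q=\tanh(b/2)$, these conditions become $s_\alpha=2p\,m_\alpha=2q(1-m_\alpha)$, where $m_\alpha$ and $s_\alpha$ are the midpoint and swing of the mode. Hence
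\begin{equation}
m_\alpha=m(a,b)=\frac{q}{p+q},\qquad s_\alpha=\frac{2pq}{p+q},
\label{eq:ms}
\end{equation}
and $\Phi=\sum_\alpha w_\alpha m_\alpha$, $s=\sum_\alpha w_\alpha s_\alpha$.

Let us first check convergence. From $q\le b/2$ and $p\ge a/(2+a)$ we have $m\le b/a+b/2$, and likewise $1-m\le a/b+a/2$. Also $s_\alpha\le\min(a,b)$. The rates are bounded above and away from zero on the cube, so there is a constant $K$ such that
\begin{equation}
\Phi\le K(e^{-y}+t_0e^{-y/2}),\qquad
1-\Phi\le K(e^{y}+t_0e^{y/2}),\qquad
s\le Kt_0e^{-|y|/2}.
\label{eq:tails}
\end{equation}
Thus $A$ exists, and $\varepsilon$ is finite and vanishes with $t_0$.

Next, two estimates on $m(a,b)$ are needed. Put $\chi(a)=d\ln p/d\ln a=a/\sinh a$. This function is at most 1, and it is at least $1-p^2$ because $\tanh(a/2)\le a/2$. Differentiation gives
\begin{equation}
\frac{\partial m}{\partial\ln a}=-m(1-m)\chi(a),\qquad
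\frac{\partial m}{\partial\ln b}=m(1-m)\chi(b)\le\frac14 .
\label{eq:est1}
\end{equation}
When $a$ and $b$ are multiplied by a common factor $e^\lambda$,
\begin{equation}
\left|\frac{dm}{d\lambda}\right|
=m(1-m)\,|\chi(b)-\chi(a)|
\le\frac{pq}{(p+q)^2}\max(p,q)^2\le\frac{s_\alpha}{2}.
\end{equation}
Along the same scaling, $d\ln s_\alpha/d\lambda=m\chi(a)+(1-m)\chi(b)$ lies between 0 and 1. Integration yields
\begin{equation}
|m(e^\lambda a,e^\lambda b)-m(a,b)|\le\tfrac12\,(e^{|\lambda|}-1)\,s_\alpha ,
\label{eq:est2}
\end{equation}
where $s_\alpha$ is the swing at $\lambda=0$. A common change of the two rates therefore matters only to the extent that the mode oscillates. This is why the prefactor drops out.

By the mean value theorem, $a=t_1\Gamma_\alpha(\bm\phi',T_1)$ and $b=t_2\Gamma_\alpha(\bm\phi'',T_2)$ for two points $\bm\phi'$ and $\bm\phi''$ of the orbit, which may depend on $\alpha$. Every component is monotonic within each interval, so $|\phi'_\gamma-\phi''_\gamma|\le s_\gamma$. For $b'=t_2\Gamma_\alpha(\bm\phi',T_2)$, Eq.~(\ref{eq:Lambda}) then gives
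\begin{equation}
|\ln(b/b')|\le\sum_\gamma\Lambda_{\alpha\gamma}s_\gamma .
\label{eq:bb}
\end{equation}
Let $G_\alpha(\bm\phi)=[\Gamma_\alpha(\bm\phi,T_1)\Gamma_\alpha(\bm\phi,T_2)]^{1/2}$ and $z_\alpha=y-\delta E_\alpha(\bm\phi')$. Then
\begin{equation}
a=t_0G_\alpha(\bm\phi')\,e^{z_\alpha/2},\qquad b'=t_0G_\alpha(\bm\phi')\,e^{-z_\alpha/2}.
\end{equation}
Let $G^c_\alpha$ be the value of $G_\alpha$ at the center of the cube, and define
\begin{equation}
F_\alpha(z)=m\!\left(t_0G^c_\alpha e^{z/2},\;t_0G^c_\alpha e^{-z/2}\right).
\end{equation}
We pass from $m(a,b)$ to $F_\alpha(z_\alpha)$ in two moves. First, both arguments are multiplied by $e^\lambda=G_\alpha^c/G_\alpha(\bm\phi')$, for which $|\lambda|\le\Lambda/2$. Second, $e^\lambda b$ is replaced by $e^\lambda b'$. Equations~(\ref{eq:est2}), (\ref{eq:est1}), and (\ref{eq:bb}) give
\begin{equation}
|m_\alpha-F_\alpha(z_\alpha)|\le\tfrac12(e^{\Lambda/2}-1)s_\alpha+\tfrac14\sum_\gamma\Lambda_{\alpha\gamma}s_\gamma .
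\end{equation}
We sum this with the weights $w_\alpha$, using Eq.~(\ref{eq:Lambda}) and $\Lambda/2\le e^{\Lambda/2}-1$:
\begin{equation}
\Bigl|\Phi-\sum_\alpha w_\alpha F_\alpha(z_\alpha)\Bigr|\le(e^{\Lambda/2}-1)\,s .
\label{eq:pointwise}
\end{equation}

The function $F_\alpha$ decreases from 1 to 0. Since $m(a,b)+m(b,a)=1$, it satisfies $F_\alpha(z)+F_\alpha(-z)=1$. For any constant $y_0$, this symmetry gives
\begin{equation}
\int_{-Y}^{Y}\left[F_\alpha(y-y_0)-\tfrac12\right]dy
=y_0-\int_{Y-y_0}^{Y+y_0}F_\alpha(z)\,dz ,
\label{eq:shift}
\end{equation}
which tends to $y_0$ as $Y\to\infty$, regardless of $t_0G^c_\alpha$. By monotonicity, $F_\alpha(z_\alpha)$ lies between $F_\alpha(y-\delta E^-_\alpha)$ and $F_\alpha(y-\delta E^+_\alpha)$. Integrating Eq.~(\ref{eq:pointwise}) now proves Eq.~(\ref{eq:bracket}).

The same argument covers a record limited to $|y|\le Y$, with both integrals restricted to this window. The last integral in Eq.~(\ref{eq:shift}) lies between 0 and $2y_0F_\alpha(Y-y_0)$ for $y_0\ge0$. The upper bound in Eq.~(\ref{eq:bracket}) is therefore unchanged. The lower bound falls by at most $2[\Phi(Y)+(e^{\Lambda/2}-1)s(Y)]\max_\alpha E_\alpha^-$.

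\subsection{Limit of rapid alternation}

Let $t_0\to0$ at fixed $y$. Then $a$, $b$, and all the swings vanish, and $q/p$ approaches $b/a$. By Eq.~(\ref{eq:ms}), every limit point of the orbit satisfies
\begin{equation}
\phi_\alpha=\sigma\bigl(\delta E_\alpha(\bm\phi)-y\bigr),\qquad \sigma(u)=\frac{1}{1+e^{-u}} .
\label{eq:fixed}
\end{equation}
The prefactors have canceled. Since $\sigma'\le1/4$, the condition of the second statement makes the right side a contraction of the cube in the maximum norm. The solution $\bm\phi(y)$ is therefore unique. By the implicit function theorem it is continuously differentiable, with a derivative bounded by a constant times $e^{-|y|}$.

Equation~(\ref{eq:tails}) allows the limit to be taken under the integral in Eq.~(\ref{eq:A}). Integration by parts then gives
\begin{equation}
A=-\int_{-\infty}^{\infty} y\,\frac{d\Phi}{dy}\,dy
=\sum_\alpha w_\alpha\int\left[\delta E_\alpha-\ln\frac{\phi_\alpha}{1-\phi_\alpha}\right]d\phi_\alpha ,
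\end{equation}
where Eq.~(\ref{eq:fixed}) has been solved for $y$. Each $\phi_\alpha$ runs from 0 to 1, so the logarithm integrates to zero. This proves Eq.~(\ref{eq:main}).

The shape of the step carries further information. Suppose that the barriers are constant, while the prefactors depend on the structure in any way. Then $-d\Phi/dy$ is the distribution of $\delta E_\alpha$ convolved with the logistic density, and
\begin{equation}
-\int e^{i\omega y}\,\frac{d\Phi}{dy}\,dy=\frac{\pi\omega}{\sinh\pi\omega}\sum_\alpha w_\alpha e^{i\omega\delta E_\alpha}.
\end{equation}
The first factor has no real zero, so the step determines the whole distribution of barriers, although only low moments will be robust against noise. The variance of the step is $\pi^2/3+\delta^2\,{\rm Var}(E_\alpha)$. A spread of prefactors stretches the relaxation function but does not broaden the step.

\section{Analysis of particular kinetics}
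\label{sec:analysis}

\subsection{Glasses with one material time}
\label{sec:single}

If the modes share one clock, neither rapid nor rectangular alternation is needed. Let $\Gamma_\alpha=\mu_\alpha/\eta(T_f,T)$, with arbitrary constants $\mu_\alpha>0$ and with $\eta$ given by Eq.~(\ref{eq:eta}). Dividing Eq.~(\ref{eq:model}) by $\mu_\alpha$ and summing gives
\begin{equation}
\frac{d}{dt}\sum_\alpha\frac{h_\alpha}{\mu_\alpha}
=\frac{H^{\rm eq}(T)-H}{\eta_{\rm eq}(T_f)}\,e^{(\beta_f-\beta)E_b(T_f)} .
\label{eq:total}
\end{equation}
The integral of the left side vanishes over any closed cycle. This may be one period of a periodic state, or an excursion that leaves an equilibrium state and returns to it. Define
\begin{equation}
S(E)=\oint\frac{H^{\rm eq}(T)-H}{\eta_{\rm eq}(T_f)}\,e^{(\beta_f-\beta)E}\,dt .
\label{eq:S}
\end{equation}
This function is computed from the recorded $T(t)$ and $H(t)$ and from equilibrium data. It contains neither the spectrum nor $\eta_0$, and $\eta_{\rm eq}$ is needed only up to a constant factor.

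The quantities $H^{\rm eq}(T)-H$ and $\beta_f-\beta$ always have the same sign. Thus the integrand increases with $E$ at every instant, strictly so whenever $T\ne T_f$. Let $E_{\min}$ and $E_{\max}$ be the extremes of $E_b(T_f)$ on the cycle. Comparison with Eq.~(\ref{eq:total}) gives $S(E_{\min})\le0\le S(E_{\max})$. For any cycle that departs from equilibrium, $S$ consequently has exactly one zero $E^\circ$. By continuity,
\begin{equation}
E^\circ=E_b(T_f^\circ)\quad\text{for some $T_f^\circ$ visited during the cycle.}
\label{eq:root}
\end{equation}
No expansion in the amplitude or the period has been made. The range of $T_f$ can be made narrow by shortening the period, and it can be placed anywhere between $T_1$ and $T_2$ by the choice of $y$. The two unknown functions of Eq.~(\ref{eq:eta}) are thereby obtained point by point:
\begin{equation}
E_b(T_f^\circ)=E^\circ,\qquad
\eta_0(T_f^\circ)=\eta_{\rm eq}(T_f^\circ)\,e^{-E^\circ/k_{\rm B}T_f^\circ}.
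\label{eq:prefactor}
\end{equation}
All three terms of Eq.~(\ref{eq:three}) follow, and the constancy of $\eta_0$ becomes a testable statement.

The zero is stable. For rectangular alternation, write $S=S_+-S_-$, with the positive contributions $S_+$ and $S_-$ coming from the hot and cold intervals. Then $d\ln(S_+/S_-)/dE$ is the sum of weighted means of $\beta_f-\beta_2$ and $\beta_1-\beta_f$. It is at least $\delta-\Delta\beta_f$, where $\Delta\beta_f$ is the range of $\beta_f$. Suppose that the integrand is in error by a time-dependent factor between $e^{-\zeta}$ and $e^{\zeta}$. This changes $\ln(S_+/S_-)$ by at most $2\zeta$, and so moves the zero by at most $2\zeta/(\delta-\Delta\beta_f)$.

\subsection{General energy landscape}
\label{sec:landscape}

The rule does not depend on a decomposition into modes. Consider any finite connected network of basins $i$, with energies $U_i$ that are not all equal and with degeneracies $g_i$. The transition rates are $r_{ij}=\nu_{ij}e^{-\beta B_{ij}}$, where $B_{ij}-B_{ji}=U_j-U_i$ and $g_i\nu_{ij}=g_j\nu_{ji}$. The equilibrium distribution is $\pi_i\propto g_ie^{-\beta U_i}$, and $c_{ij}=\pi_ir_{ij}$ is symmetric. The elementary barrier of a transition is taken as the mean of its two directions,
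\begin{equation}
W_{ij}=\tfrac12(B_{ij}+B_{ji}).
\end{equation}
The mean energy $\langle U\rangle$ plays the role of $H$, and the limit $t_0\to0$ is taken first.

Let $L_1$ and $L_2$ be the generators at the two temperatures. The propagator of one period is $1+t_1L_1+t_2L_2+O(t_0^2)$. The periodic state therefore tends to the unique stationary state of the summed rates. With $\bar\beta=(\beta_1+\beta_2)/2$, these are
\begin{equation}
t_1r_{ij}(\beta_1)+t_2r_{ij}(\beta_2)=2t_0\,r_{ij}(\bar\beta)\cosh\frac{y-\delta B_{ij}}{2}.
\label{eq:cosh}
\end{equation}

One consequence holds at any amplitude. Start the alternation from equilibrium at $\bar\beta$. By Eq.~(\ref{eq:cosh}), the initial drift of $\langle U\rangle$ is a positive multiple of
\begin{equation}
-\sum_{i<j}\Omega_{ij}\sinh\frac{y-\delta W_{ij}}{2},\qquad
\Omega_{ij}=c_{ij}(U_j-U_i)\sinh\frac{\delta(U_j-U_i)}{4}\ge0 .
\end{equation}
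The drift vanishes at exactly one $y$, and there $y/\delta$ lies between the least and greatest $W_{ij}$. If all the $W_{ij}$ equal $W$, the hyperbolic cosine in Eq.~(\ref{eq:cosh}) is symmetric in $i$ and $j$ at $y=\delta W$. The entire Gibbs distribution at $\bar\beta$ is then stationary, however complicated the network is.

Let us now evaluate the area for small $\delta$. Put $\rho={\rm sech}^2(y/2)$. The third derivative of $\ln\cosh u$ is bounded in magnitude by $2\,{\rm sech}^2u$, so that, uniformly in $y$,
\begin{equation}
\ln\cosh\frac{y-\delta B}{2}=\ln\cosh\frac y2-\frac{\delta B}{2}\tanh\frac y2+\frac{\delta^2B^2}{8}\rho+O(\delta^3\rho).
\end{equation}
Apart from a common factor, the summed rates are thus
\begin{equation}
r_{ij}(\beta_y)\left[1+\tfrac18\delta^2\rho B_{ij}^2+O(\delta^3\rho)\right],\qquad
\beta_y=\beta_1-\delta\,\sigma(-y).
\end{equation}
Write their generator as $L+L'$, where $(L\psi)_i=\sum_jr_{ij}(\beta_y)(\psi_j-\psi_i)$. Let $\psi$ solve $-L\psi=U-H^{\rm eq}(\beta_y)$, and let $P$ be the stationary distribution of $L+L'$. From $P(L+L')\psi=0$ we obtain $\langle U\rangle-H^{\rm eq}(\beta_y)=PL'\psi$. Since $P-\pi=O(\delta^2\rho)$, $P$ may be replaced here by $\pi$. Pairing the two directions of each transition, and using $B_{ij}^2-B_{ji}^2=2W_{ij}(U_j-U_i)$, we find
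\begin{equation}
\langle U\rangle-H^{\rm eq}(\beta_y)=\frac{\delta^2\rho}{4}\sum_{i<j}W_{ij}J_{ij}+O(\delta^3\rho),
\qquad
J_{ij}=c_{ij}(U_j-U_i)(\psi_j-\psi_i).
\label{eq:Ushift}
\end{equation}

The weights $J_{ij}$ have a direct meaning. After a small decrease $\epsilon$ of $\beta$, the time integral of $P_i/\pi_i-1$ is $-\epsilon\psi_i$. The net probability carried from $i$ to $j$ is therefore $\epsilon c_{ij}(\psi_j-\psi_i)$, and $\epsilon J_{ij}$ is the heat absorbed through that transition. Summation by parts gives $\sum_{i<j}J_{ij}=\kappa_2$, where $\kappa_n$ is the $n$th cumulant of $U$. Hence
\begin{equation}
\bar W=\frac{1}{\kappa_2}\sum_{i<j}W_{ij}J_{ij}
\end{equation}
is the heat-weighted mean barrier, the counterpart of $\bar E_b$. Individual $J_{ij}$ can be negative, because a path may run partly downhill.

It remains to normalize. We have $dH^{\rm eq}/d\beta=-\kappa_2$, $d^2H^{\rm eq}/d\beta^2=\kappa_3$, and $\sigma(y)\sigma(-y)=\rho/4$. Thus $H^{\rm eq}(\beta_y)$ differs from the linear interpolation between $\beta_1$ and $\beta_2$ by $-\delta^2\rho\kappa_3/8+O(\delta^3\rho)$. Dividing Eq.~(\ref{eq:Ushift}) by $\Delta H=\delta\kappa_2+O(\delta^3)$ gives
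\begin{equation}
\Phi(y)=\sigma(-y)+\frac{\delta\rho}{4}\left(\bar W-\frac{\kappa_3}{2\kappa_2}\right)+O(\delta^2\rho),
\end{equation}
with the coefficients evaluated at $\bar\beta$. The first term has no area, and $\int\rho\,dy=4$. In terms of the configurational specific heat $C=\kappa_2/k_{\rm B}T^2$, the result is
\begin{equation}
\lim_{\delta\to0}\frac{A}{\delta}=\bar W-k_{\rm B}T\left(1+\frac12\frac{d\ln C}{d\ln T}\right).
\label{eq:landscape}
\end{equation}
The last term is known from equilibrium calorimetry.

As an example, take a chain of basins that climbs $n$ steps of height $\Delta$ and then descends $n$ steps, with all $W_{ij}=W$. At low temperature, passage from one end to the other has the apparent activation energy $W+(n-\tfrac12)\Delta$, the height of the highest saddle. This grows without limit with $n$, whereas $\bar W=W$ for every $n$. Rapid alternation thus separates the elementary barrier from the increase caused by cooperativity.

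\subsection{Size of the effect}
\label{sec:size}

Table~\ref{tab:size} shows what Eq.~(\ref{eq:fixed}) predicts for a single constant barrier in three glasses. The ratio of dwell times at which $\Phi=1/2$ is $e^A=e^{\delta E_b}$, and equal dwell times give $\Phi(0)=\sigma(\delta E_b)$. For the first two glasses, the range of $E_b$ is that left open in Ref.~\cite{Shirai20}. For triethyl-2-acetylcitrate (TEAC), $E_b$ is the product of the TN parameter $x=0.36$ and the apparent activation energy of 235~kJ/mol reported by Rykner, Ladieu, and H\'enot \cite{Rykner26}.

\begin{table}[htbp]
\caption{Predicted response to rapid alternation between two temperatures centered on $T_g$. The last three columns are calculated from the literature values of $Q_a^*$ and $E_b$.}
\label{tab:size}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Glass & $T_g$ (K) & $T_2-T_1$ (K) & $Q_a^*$ (eV) & $E_b$ (eV) & $e^{\delta Q_a^*}$ & $e^{A}$ & $\Phi(0)$\\
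\hline
Soda-lime-silicate & 803 & 20 & 6.8 & 0.37--2.2 & 12 & 1.14--2.2 & 0.53--0.69\\
$o$-Terphenyl & 239 & 3 & 4.0 & 0.1--0.8 & 11 & 1.06--1.6 & 0.52--0.62\\
TEAC & 199 & 3 & 2.4 & 0.88 & 8.5 & 2.2 & 0.68\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the silicate glass, the two estimates of Ref.~\cite{Shirai20} correspond to steady fictive temperatures about 3~K apart. If $Q_a^*$ were itself the barrier, $\Phi(0)$ would be about 0.9 in all three cases.

The estimate $\Lambda\approx\delta(Q_a^*-E_b)$ gives $\Lambda<2.5$ for these examples. An integrated swing of 0.03 then makes $\varepsilon\delta$ smaller than 0.08. Such a small swing requires $t_0$ to be far below the relaxation time, particularly for a broad spectrum. When the TN description is adequate, Eq.~(\ref{eq:root}) avoids this requirement.

\section{Discussion}
\label{sec:discussion}

A temperature jump measures a rate while the structure that sets the rate is changing. Under alternation, the structure is kept nearly stationary by the balance itself, for as long as the observation lasts. Its remaining motion is recorded as the swing and enters the error bound explicitly. No relaxation time has to be extracted, and the modes need not age together.

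Some error proportional to the swing is unavoidable. Suppose that a mode of weight $w_0$ follows each step instantly and multiplies the other rates by $e^{\Lambda w_0\phi_0}$. The other modes then move exactly as if this coupling were absent and their barriers were higher by $\Lambda w_0/\delta$, with suitably rescaled prefactors. No analysis of the same records can distinguish the two cases. The fast mode contributes $w_0$ to the swing, so this ambiguity has the form $\Lambda s/\delta$ found in Eq.~(\ref{eq:bracket}) for small $\Lambda$.

Physically, the period decides which degrees of freedom count as structure. Those that equilibrate within one interval become part of the barrier. For the same reason, the elementary barriers of Sec.~\ref{sec:landscape} are obtained only if the alternation is faster than the elementary transitions. This condition is most easily met in a simulation. There, $\bar W$ would offer a comparison of local and cooperative pictures \cite{Ciamarra24,Ciamarra26} that needs no search for saddle points.

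The assumptions can be checked against the records. If there is one clock, cycles of different shapes must give zeros of $S$ that are consistent with one function $E_b(T_f)$. The resulting barrier must also satisfy Eq.~(\ref{eq:bracket}). Small amplitudes suffice, which is useful because the TN description deteriorates for large jumps \cite{Rykner26}.

\section{Conclusion}
\label{sec:conclusion}

The equilibrium viscosity does not determine the energy barrier of a glass, but the balance between heating and cooling does. The equal-area position of the enthalpy step gives the heat-weighted mean barrier, Eq.~(\ref{eq:main}), with the error bound of Eq.~(\ref{eq:bracket}). The magnification of the apparent activation energy is then the ratio of observables in Eq.~(\ref{eq:magnification}). For glasses with one material time, Eq.~(\ref{eq:prefactor}) supplies the prefactor that was missing from the interpretation of Ref.~\cite{Shirai20}. For a general landscape, Eq.~(\ref{eq:landscape}) identifies the same area with the elementary barriers.

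The results are consequences of the stated kinetic equations and have not been tested on a material. The bound at a finite period requires an upper estimate of $\Lambda$ and a record that has become periodic. No corresponding bound has been obtained for a general landscape. Whether the barriers of real glasses lie below 1~eV, as proposed in Ref.~\cite{Shirai20}, is therefore not decided here. The rule specifies a measurement that can decide it.

\end{document}
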